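\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Db}{\mathbf{D}^b}
\newcommand{\Dsg}{\mathbf{D}_{\rm sg}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title[Homological ideals and singular equivalences]
{Homological ideals and singular equivalences:\\ a proof without adjoint functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of X.-W. Chen's theorem that factoring out a homological ideal of finite bimodule projective dimension does not change the singularity category. Restriction of scalars is fully faithful on singularity categories for degree reasons, and one explicit complex shows that it is dense. No derived tensor product or adjunction is needed.
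\end{abstract}

\maketitle

\section{Introduction}

Throughout, algebras and modules are finite dimensional over an arbitrary field $k$, and modules are left modules unless we say otherwise. We write $\Db(A)$ for the bounded derived category of an algebra $A$. An object of $\Db(A)$ is \emph{perfect} if it is isomorphic to a bounded complex of projective modules. The Verdier quotient of $\Db(A)$ by the perfect objects is the \emph{singularity category} $\Dsg(A)$ of \cite{Buc, Or}, and a triangle equivalence between two such categories is a \emph{singular equivalence}.

An algebra homomorphism $A\to B$ is a \emph{homological epimorphism} (\cite{GL}) if restriction of scalars $\Db(B)\to\Db(A)$ is fully faithful. A two-sided ideal $J$ is \emph{homological} (\cite{PX}) if $A\to A/J$ has this property. Our purpose is to simplify the proof of the following result of Chen \cite{Ch}.

\vskip 5pt
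\noindent{\bf Theorem.} \emph{Suppose that $J$ is a homological ideal of a finite dimensional algebra $A$, and that the $A$-$A$-bimodule $J$ has finite projective dimension. Then restriction of scalars induces a triangle equivalence $\Dsg(A/J)\to\Dsg(A)$.}
\vskip 5pt

The proof in \cite{Ch} has four main steps. One constructs the functor $A/J\otimes^{\mathbf L}_A-$ between bounded derived categories, recognizes it as a left adjoint of restriction, carries the adjunction to the quotients by \cite[Lemma 1.2]{Or}, and compares a complex $X$ with $A/J\otimes^{\mathbf L}_AX$ by a triangle whose third term is perfect. The shortest later proofs known to us are those of Oppermann, Psaroudakis and Stai \cite[Proposition 3.7 and Corollary 3.9]{OPS} and of Dalezios \cite[Theorem 3.6 and Example 3.8]{Da}. They keep these steps, and finish by observing that the unit and counit become invertible. The recent generalizations in \cite{HQW, OS} also rest on adjoint pairs.

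We dispense with the first three steps. In $\Dsg(A/J)$, a complex may be replaced by a single module placed arbitrarily far to the left, and a given perfect complex over $A$ has no nonzero morphism to such a module. This alone makes restriction fully faithful on singularity categories. Its essential image is then a triangulated subcategory, so density can be checked on cohomology modules. There is no inverse functor to construct and no naturality to verify. The argument for full faithfulness applies even when the functor has no adjoint on either side; see Example~\ref{exm:2}.

The tools are classical. Replacing a complex by a shifted syzygy is a standard device from \cite{Buc, KV, Ric, Or}; see \cite[Section 4]{Ch25} for a recent account. Comparing two localizations by refining denominators goes back to Verdier; see \cite{Ver} and \cite[Proposition I.3.3]{Har}. Embeddings of singularity categories like the one in Lemma~\ref{lem:1} occur in the localization theorem of Jin, Yang and Zhou, who compute with fractions using adjoints defined on the subcategories being factored out (\cite[Lemma 3.1]{JYZ}). From Chen's fourth step we keep the idea of tensoring with a bimodule resolution of $J$. What we contribute is the observation that syzygies can replace the adjunction, so that this idea is needed only for one module at a time.

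Section 2 contains the proof. In Section 3 we illustrate each of its two halves by an example.

\section{Proof of Theorem}

We first recall three basic facts from \cite{Ver} and \cite[Chapter I]{Har}. Modules are viewed as complexes in degree zero, and triangulated subcategories are full and closed under isomorphisms. Call a morphism in $\Db(A)$ an \emph{$A$-denominator} if its cone is perfect.

\begin{enumerate}
\item[(a)] The category $\Dsg(A)$ is obtained by inverting the $A$-denominators. Its morphisms $X\to Y$ are the fractions $s^{-1}f$, with $f\colon X\to Z$ in $\Db(A)$ and $s\colon Y\to Z$ an $A$-denominator. A morphism $f$ of $\Db(A)$ becomes zero if and only if $sf=0$ for some $A$-denominator $s$.
\item[(b)] If $P$ is a bounded complex of projective modules, every morphism in $\Db(A)$ with source $P$ is represented by a chain map.
\item[(c)] A triangulated subcategory of $\Dsg(A)$ contains a bounded complex $X$ as soon as it contains all the modules $H^i(X)$. This follows from the triangles $\tau_{<i}X\to\tau_{\leq i}X\to H^i(X)[-i]\to(\tau_{<i}X)[1]$.
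\end{enumerate}

\begin{lem}\label{lem:1}
Let $A\to B$ be a homological epimorphism such that the left $A$-module $B$ has finite projective dimension. Then restriction of scalars induces a fully faithful triangle functor $\Dsg(B)\to\Dsg(A)$.
\end{lem}

\begin{proof}
Regard $\Db(B)$ as a full subcategory of $\Db(A)$. Since $B$ is perfect over $A$, so is every perfect complex over $B$. Hence the induced functor exists.

We claim that for any $Y\in\Db(B)$ and any $A$-denominator $s\colon Y\to Z$, some composite $t=us$ is a $B$-denominator. Choose a triangle
\[P\longrightarrow Y\stackrel{s}{\longrightarrow}Z\longrightarrow P[1]\]
with $P$ a bounded complex of projective $A$-modules, and a bounded above projective resolution $Q$ of $Y$ over $B$. Take $n$ so large that $P^{-n}=0$ and $H^i(Y)=0$ for $i<-n$. The quotient complex $\cdots\to Q^{-n-1}\to Q^{-n}\to 0$ of $Q$ is then quasi-isomorphic to $N[n]$ for a $B$-module $N$. The projection onto it has perfect kernel, so it gives a $B$-denominator $t\colon Y\to N[n]$. As $P^{-n}=0$, the composite $P\to Y\to N[n]$ vanishes by (b). Thus $t$ factors through $s$, as claimed.

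Now let $X,Y\in\Db(B)$. By the claim, a morphism $s^{-1}f\colon X\to Y$ in $\Dsg(A)$ equals $t^{-1}(uf)$. Both $t$ and $uf\colon X\to N[n]$ belong to $\Db(B)$, so the functor is full. For faithfulness it suffices, by (a), to consider a morphism $f\colon X\to Y$ of $\Db(B)$ that becomes zero in $\Dsg(A)$. Then $sf=0$ for some $A$-denominator $s$. Hence $tf=usf=0$, and $f$ is zero in $\Dsg(B)$.
\end{proof}

\noindent{\bf Proof of Theorem.}\quad Put $B=A/J$. A finite projective resolution of the bimodule $J$ gives an exact sequence of $A$-$A$-bimodules
\begin{equation}\label{eq:res}
0\longrightarrow E_d\longrightarrow\cdots\longrightarrow E_1\longrightarrow A\longrightarrow B\longrightarrow 0,
\end{equation}
where each $E_i$ is a direct summand of a finite direct sum of copies of $A\otimes_kA$. In particular, \eqref{eq:res} is a projective resolution of $B$ both as a left and as a right $A$-module. By Lemma~\ref{lem:1}, the functor $\Dsg(B)\to\Dsg(A)$ is fully faithful. Its essential image $\mathcal I$ is therefore a triangulated subcategory.

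For an $A$-module $M$, consider the complex
\[C_M\colon\quad 0\longrightarrow E_d\otimes_AM\longrightarrow\cdots\longrightarrow E_1\otimes_AM\longrightarrow M\longrightarrow 0\]
obtained from \eqref{eq:res}, with $M=A\otimes_AM$ in degree zero. Each $E_i\otimes_AM$ is projective, because $(A\otimes_kA)\otimes_AM\simeq A\otimes_kM$ is free. So the inclusion $M\to C_M$ is an isomorphism in $\Dsg(A)$.

Left multiplication by an element of $J$ is an endomorphism of the right projective resolution \eqref{eq:res} lifting the zero map of $B$. It is thus null-homotopic, and remains so after applying $-\otimes_AM$. Hence the cohomology modules of $C_M$ are $B$-modules, and $M\simeq C_M$ lies in $\mathcal I$ by (c). Since $M$ was arbitrary, (c) now gives $\mathcal I=\Dsg(A)$. \hfill$\square$

\vskip 10pt

The proof uses the homological condition only in large degrees, and so yields the following as well. For results of this kind obtained with adjoint functors, see \cite[Corollary 3.7]{Da} and \cite{HQW}.

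\begin{cor}
Let $J\subseteq A$ be an ideal of finite bimodule projective dimension, and put $B=A/J$. Suppose that there is an $n_0$ such that the natural map $\Ext^n_B(L,N)\to\Ext^n_A(L,N)$ is bijective for all $B$-modules $L,N$ and all $n\geq n_0$. Then restriction of scalars induces a triangle equivalence $\Dsg(B)\to\Dsg(A)$.
\end{cor}

\begin{proof}
Fix $X\in\Db(B)$. By the five lemma and the truncation triangles in (c), there is an $n_X$ such that
\[\Hom_{\Db(B)}(X,N[n])\longrightarrow\Hom_{\Db(A)}(X,N[n])\]
is bijective for all $B$-modules $N$ and all $n\geq n_X$. In Lemma~\ref{lem:1}, full faithfulness on derived categories was applied only to the morphisms $uf$ and $tf$ from $X$ to $N[n]$, and we are free to choose $n\geq n_X$ there. The proof of density is unchanged.
\end{proof}

\section{Examples}

The first example displays the complex $C_M$ in the case used for the applications in \cite[Section 3]{Ch}.

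\begin{exm}
Let $J$ be a homological ideal which is projective as a bimodule. Then we may take for $C_M$ the multiplication map $J\otimes_AM\to M$. If $K$ denotes its kernel, we obtain a triangle
\[K[1]\longrightarrow M\longrightarrow M/JM\longrightarrow K[2]\]
in $\Dsg(A)$, in which $K$ and $M/JM$ are $A/J$-modules. By Lemma~\ref{lem:1}, the last arrow comes from a unique morphism in $\Dsg(A/J)$. The cone of that morphism, shifted by $[-1]$, is a preimage of $M$.
\end{exm}

The second example shows that the embedding of Lemma~\ref{lem:1} need not belong to any adjoint pair.

\begin{exm}\label{exm:2}
Consider the algebra
\[A=\begin{pmatrix}k[x]/(x^2)&k\\0&k[y]/(y^2)\end{pmatrix},\]
where $x$ and $y$ act as zero on the upper right entry. Its second column $J$ is a two-sided ideal. As a left $A$-module, $B=A/J\simeq k[x]/(x^2)$ is isomorphic to the first column, hence projective. So projective resolutions over $B$ are projective resolutions over $A$, with the same chain maps and homotopies. Thus $J$ is homological, and $\Dsg(B)\to\Dsg(A)$ is fully faithful by Lemma~\ref{lem:1}.

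Let $T$ and $S$ be the simple tops of the projective $A$-modules $B$ and $J$, respectively. The exact sequences
\[0\to T\to B\to T\to 0\qquad\mbox{and}\qquad 0\to T\oplus S\to J\to S\to 0\]
give $T\simeq T[1]$ and $S\simeq T\oplus S[1]$ in $\Dsg(A)$. Hence $S\simeq T^{\oplus n}\oplus S[n]$ for every $n\geq1$. The module $T$ has infinite projective dimension, so it is nonzero in $\Dsg(A)$. It follows that $\Hom_{\Dsg(A)}(S,T)$ and $\Hom_{\Dsg(A)}(T,S)$ are both infinite dimensional.

On the other hand, $B$ is self-injective, so $\Dsg(B)$ is equivalent to the stable category of $B$-modules (\cite[Theorem 2.1]{Ric}) and has finite dimensional Hom spaces. Therefore the embedding $\Dsg(B)\to\Dsg(A)$ has neither a left nor a right adjoint. In particular it is not an equivalence, so the bimodule hypothesis in Theorem cannot be replaced by finite projective dimension on the left.
\end{exm}

\end{document}
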